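\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bX}{\mathbf X}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Kaluza-Klein reduction and Unruh response\\ for a cosmological brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Kaluza-Klein reduction of the Unruh response from branes of constant acceleration to spatially flat cosmological branes in general motion through AdS, for a bulk scalar of any mass and curvature coupling $\zeta$. Heavy modes are suppressed faster than any power when the motion and switching are smooth, and exponentially when they are analytic and asymptotically static. For a comoving detector on a 3-brane we derive a causal formula for the transition rate. It has a finite sharp-switching limit if and only if $3(\rho+3P)+8\zeta(\rho-3P)$ has zero time derivative, where $\rho$ and $P$ are the density and pressure on the brane. Otherwise it diverges logarithmically, and in a radiation era it does so for every choice of the couplings.
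\end{abstract}

\section{Introduction}

In brane cosmology the expansion of the universe is the motion of a hypersurface through an Anti de Sitter (AdS) bulk \cite{rs,kraus}. This motion is accelerated, so matter on the brane can be excited by the vacuum of a bulk field \cite{deser,j05}. An observer on the brane sees that field as a tower of Kaluza-Klein modes, and one would like to know how much each mode contributes.

Jennings \cite{j07} answered this for branes of constant acceleration, where the bulk is a warped product. He wrote the response as a sum over modes, made the sum explicit for a massless conformal scalar, and found that heavy modes are exponentially suppressed for a uniformly accelerated detector on a Minkowski brane. He left open the case of a brane with variable matter density and identified two obstacles: the field equation no longer separates, and a causal response cannot be defined by the naive $i\epsilon$ rule.

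The later work on detectors and extra dimensions that we know of keeps the background stationary \cite{j10,chiou,das}. Coupled mode equations for a moving brane have been used to compute graviton production numerically \cite{ruser}. Causal transition rates are now well understood without boundaries \cite{schlicht,satz,ls} and have been studied near a static plane \cite{langlois}. In particular, Hodgkinson and Louko \cite{hl} showed that in five-dimensional Minkowski spacetime the rate is finite on every trajectory, and that a divergence first appears in six dimensions. These calculations start from a known short-distance form of the Wightman function. A version of this form with reflected rays is available for static Robin boundaries \cite{cdj}. A brane detector, however, lies inside a moving boundary, where rays that graze the boundary also contribute.

In this paper we deal with both obstacles, for any bulk mass, curvature coupling and brane mass terms, and without assuming that the branes move slowly. In section 2 we construct the modes and obtain estimates that are uniform in the momentum along the brane. In section 3 we reduce the response to a Kaluza-Klein sum and prove the suppression of its heavy terms, equation (\ref{supp}). We then find the short-time singularity of the whole tower, equation (\ref{W}), and the causal rate, equation (\ref{rate}). In contrast with \cite{hl}, this rate generically diverges in five dimensions, with a coefficient fixed by the matter on the brane. Section 4 summarises the results and their limits.

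\section{Scalar field between moving branes}

We use Poincar\'e coordinates on $(N+1)$-dimensional AdS,
\begin{equation}
ds^2=a^2(dt^2-d\mathbf x^2-dz^2),\qquad a=\frac1{kz},\qquad \mathbf x\in\mathbb R^d,\quad d=N-1\ge2 .
\end{equation}
The bulk consists of two copies of the region $Z_1(t)\le z\le Z_2(t)$, glued along the branes. Each brane is a flat Friedmann universe with scale factor $a$. The detector follows a path $\mathbf x=\bX(t)$ on the first brane, with $\bX(-\infty)=0$, and has a real switching function $\chi$. All trajectories are uniformly timelike, and $Z_1$ and $L=Z_2-Z_1$ have positive lower bounds. A dot denotes $d/dt$, and a prime on a function of the proper time $\tau$ denotes $d/d\tau$. We consider two classes of histories.
\begin{itemize}
\item[(S)] $\dot Z_i$, $\dot\bX$ and $\chi$ are smooth and have compact support.
\item[(A)] $\dot Z_i$, $\dot\bX$ and $\chi$ are holomorphic in a strip about the real $t$ axis, and are $O(e^{-\alpha|\re t|})$ there for some $\alpha>0$.
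\end{itemize}
The initial static configuration is assumed to have no tachyon, and in class (A) the same is assumed of the final one. Any finite stretch of a smooth cosmology is part of a history of class (S). The static past serves to select a state, and the distant future is irrelevant by causality.

As in \cite{j07}, the field has mass $M$, curvature coupling $\zeta$ and brane mass parameters $c_1,c_2$. A twisted field vanishes at the detector, so we take the field to be untwisted. Let $n$ be the unit normal pointing into the bulk, and let $K_t$ and $K_s$ be the temporal and spatial eigenvalues of the extrinsic curvature $\nabla n$. The delta functions in the mass term and the Ricci scalar give the boundary conditions
\begin{equation}\label{bc}
n\cdot\nabla\phi=b_i\phi,\qquad b_i=\tfrac12c_i-2\zeta(K_t+dK_s).
\end{equation}
On the first brane, with Hubble rate $H$ and comoving proper time $\tau$,
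\begin{equation}\label{K}
K_s=-\sqrt{k^2+H^2},\qquad K_t=K_s+H'/K_s ,
\end{equation}
and $|K_t|$ is the acceleration of the brane. The field $\psi=a^{d/2}\phi$ obeys the flat wave equation with potential
\[
U=\frac{\nu^2-\frac14}{z^2},\qquad \nu^2=\frac{N^2}4+\frac{M^2}{k^2}-\zeta N(N+1).
\]

\subsection{Mode Decomposition}

We bring the branes and the detector to rest by setting
\[
z=Z_1+yL,\qquad \mathbf x=\tilde{\mathbf x}+\xi(y)\bX,\qquad 0\le y\le1 .
\]
Here $0\le\xi\le1$ is smooth and $\xi(0)=1$. Its support is so small that $v^2+\xi^2\dot\bX^2$ stays uniformly below $1$, where $v=\dot Z_1+y\dot L$. On a Fourier component $e^{i\bp\cdot\tilde{\mathbf x}}$ the old derivatives $\partial_z$ and $\partial_t$ become $D$ and $\partial_t+B$, with
\[
D=L^{-1}(\partial_y-i\,\bp\cdot\bX\,\partial_y\xi),\qquad B=-vD-i\xi\,\bp\cdot\dot\bX .
\]
Varying the action gives the field equation and both boundary conditions in the single weak equation
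\begin{align}
\cP\psi&\equiv\partial_t\big[L(\dot\psi+B\psi)\big]-LB^*\dot\psi+A\psi=0,\label{P}\\
\langle Au,u\rangle&=L\!\int_0^1\!dy\,\big(|Du|^2+(p^2+U)|u|^2-|Bu|^2\big)+h_1|u(0)|^2+h_2|u(1)|^2,\nonumber
\end{align}
where $h_i=a\,(1-\dot Z_i^2)^{1/2}(b_i+dK_s/2)$ on brane $i$.

Write $\|\cdot\|$ for the $L^2$ norm in $y$ and $\jp=(1+|p|^2)^{1/2}$. Let $\cV$ be the Sobolev space $H^1$ with $\|u\|_\cV^2=\|\partial_yu\|^2+\jp^2\|u\|^2$, and let $\cV^*$ be its dual. The maps $B:\cV\to L^2$ and $A:\cV\to\cV^*$ are bounded, as is the restriction $\gamma u=u(0)$. The adjoint $\gamma^*$ produces a source on the first brane. Since the new $\partial_t$ is timelike,
\[
\langle Au,u\rangle\ge C^{-1}\|u\|_\cV^2-C\|u\|^2 .
\]
Here and below, constants do not depend on $\bp$.

In the far past $\cP$ tends to a static operator $\cP_0$. Its Kaluza-Klein profiles $f_n(y)$, normalised by $2L\int_0^1f_nf_m\,dy=\delta_{nm}$, are given by Bessel functions \cite{saharian}, and the masses obey $m_n\sim n\pi/L(-\infty)$. We define the modes of the moving system by
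\begin{equation}\label{modes}
\psi_{n\bp}=\psi^0_{n\bp}-G^{\rm ret}(\cP-\cP_0)\psi^0_{n\bp},\qquad
\psi^0_{n\bp}=\frac{f_n\,e^{-i\omega_nt}}{\sqrt{2\omega_n}},
\end{equation}
where $\omega_n^2=p^2+m_n^2$ and $G^{\rm ret}$ is the retarded inverse of $\cP$. In the basis $f_m$, equation (\ref{P}) is a tower of coupled oscillators. The estimates below hold for every truncation of this tower. They therefore give the existence of $G^{\rm ret}$ and the convergence of the truncations by the Galerkin method \cite{lions}. Uniqueness follows from existence for the advanced problem.

Suppose that $\cP u=J_1+J_2$, with $u$ and the sources vanishing in the past. Put $e[u]=\|\dot u\|+\|u\|_\cV$ and $\beta=e^{-\alpha|t|}$, taking $\alpha=1$ in class (S). For large $C_1$ we have $A+C_1\beta\ge0$ on any given bounded time interval. In class (A) this holds for all $t$, because $A$ approaches its non-negative limits at the rate $\beta$. For $\varepsilon_1>0$ and large $C_2$ the energy
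\[
\mathcal E=L\|\dot u\|^2+\langle Au,u\rangle+(\varepsilon_1^2+C_1\beta)\|u\|^2-2\re\langle J_2,u\rangle+C_2\|J_2\|^2_{\cV^*}
\]
is then comparable to $e[u]^2+\|J_2\|^2_{\cV^*}$. The term $L(B-B^*)\dot u$ drops out of $\re\langle\cP u,\dot u\rangle$, and so
\[
\dot{\mathcal E}\le(C\varepsilon_1+C_3\beta)\,\mathcal E+C_3\,\mathcal E^{1/2}\big(\|J_1\|+\|\dot J_2\|_{\cV^*}\big),
\]
with $C$ independent of $\varepsilon_1$. Hence, for any $\varepsilon>0$,
\begin{equation}\label{en}
e[u](t)\le C_\varepsilon\int_{-\infty}^tdt_1\,e^{\varepsilon(t-t_1)}\big(\|J_1\|+\|\dot J_2\|_{\cV^*}\big).
\end{equation}
This holds on bounded intervals in class (S) and on the whole line in class (A).

Now differentiate $\cP u=J$ a total of $r$ times. We put the Leibniz terms from the square bracket of (\ref{P}) into $J_1$, and the remaining ones and $\partial_t^rJ$ into $J_2$. If $\beta_j(t)$ bounds the $j$th derivatives of $L$, $LB$ and $A$, then $e_r=e[\partial_t^ru]$ obeys
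\begin{equation}\label{enr}
e_r(t)\le C_\varepsilon\int_{-\infty}^t\!dt_1\,e^{\varepsilon(t-t_1)}\Big[\|\partial_t^{r+1}J\|_{\cV^*}+\sum_{j=1}^{r+1}\binom{r+1}{j}\beta_j\,e_{r+1-j}\Big],
\end{equation}
with a constant independent of $r$. Let $H^r(\cV)$ denote the Sobolev space in time with values in $\cV$. For sources supported, and solutions measured, in a bounded time interval, we conclude that
\begin{equation}\label{tame}
G^{\rm ret},\,G^{\rm adv}:\ H^r(\cV^*)\to H^{r-1}(\cV)\quad\mbox{are bounded uniformly in }\bp .
\end{equation}
For integers $r\ge1$ this follows from Gronwall's inequality, and for $r\le0$ by duality.

In class (A), Cauchy's estimates give $\beta_j\le Cj!\,\Theta_0^j\beta$ for some $\Theta_0$. Suppose also that $\|\partial_t^jJ\|_{\cV^*}\le j!\,\Theta_0^j\beta$. Then, for large $C_4$,
\begin{equation}\label{an}
e_r\le(r+1)!\,\Theta^{r+1}e^{\alpha t/2},\qquad \Theta(t)=2\Theta_0\exp\Big(C_4\int_{-\infty}^t\beta^{1/2}\Big).
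\end{equation}
To see this, take $\varepsilon<\alpha/2$ and insert (\ref{an}) in the right side of (\ref{enr}). Since
\[
\sum_{j=1}^{r+1}\binom{r+1}{j}j!\,\Theta_0^j\,(r+2-j)!\,\Theta^{r+2-j}\le2\Theta_0(r+1)\,(r+1)!\,\Theta^{r+1},
\]
the square bracket is at most $CC_4^{-1}e^{\alpha t_1/2}\partial_{t_1}[(r+1)!\,\Theta^{r+1}]$. Thus (\ref{an}) is a supersolution of (\ref{enr}), and the claim follows by induction on $r$ and Gronwall's comparison. The function $\Theta$ is bounded. The advanced solution obeys the same estimate with time reversed.

\subsection{Separation of frequencies}

We shall need to know that the motion mixes positive and negative frequencies only weakly at high energy. We work in class (S) and use pseudodifferential operators in time with the large parameter $\jp$ \cite{shubin,hormander}, in the spirit of \cite{gw}. In this subsection only composition, asymptotic summation and the inversion of elliptic symbols are needed, and these hold equally for operator-valued symbols. We call a family of operators \emph{negligible} if, on bounded time intervals, it maps $H^{-r}$ to $H^r$ with norm $O(\jp^{-r})$ for every $r$.

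The symbol of $\cP$ at frequency $\omega$ is
\[
-L\omega^2-i\omega(\dot L+LB-LB^*)+\partial_t(LB)+A .
\]
For small $\varepsilon_0$ and large $p$ its real part is at least $C^{-1}\|\cdot\|_\cV^2$ in the region $|\omega|\le2\varepsilon_0\jp$. It is therefore uniformly invertible there as a map from $\cV$ to $\cV^*$, and each $\omega$ derivative gains a factor $\jp^{-1}$. So $\cP$ has a right parametrix $\cP^\sharp$ on a neighbourhood of $|\omega|\le\varepsilon_0\jp$. For bounded $p$ we set $\cP^\sharp=0$.

Let $\theta$ be a smooth function whose derivative is supported in $[-\varepsilon_0,\varepsilon_0]$, and let $\Pi=\theta(i\partial_t/\jp)$. We cut off the kernels of $\Pi$ and $\cP^\sharp$ away from the diagonal, which is a negligible change. The symbol of $[\cP,\Pi]$ is supported in $|\omega|\le\varepsilon_0\jp$ to all orders. Consequently $\tilde\Pi=\Pi-\cP^\sharp[\cP,\Pi]$ satisfies
\begin{equation}\label{split}
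\cP\tilde\Pi=\Pi\cP+\cR,\qquad \cR=(1-\cP\cP^\sharp)[\cP,\Pi]\ \mbox{ negligible}.
\end{equation}
At early and late times $\cP$ commutes with $\Pi$, so that there $\tilde\Pi=\Pi$ and $\cR=0$.

\section{Response function for a cosmological brane}

In the initial vacuum, the Wightman function on the detector's worldline is
\[
W(\tau_1,\tau_2)=\sum_n\int\!\frac{d^dp}{(2\pi)^d}\,\phi_{n\bp}(\tau_1)\overline{\phi_{n\bp}(\tau_2)},\qquad \phi_{n\bp}=a^{-d/2}\gamma\psi_{n\bp}.
\]
The response at energy gap $E$ is the integral of $\chi(\tau_1)\chi(\tau_2)e^{-iE(\tau_1-\tau_2)}W$ over both times. It is therefore a sum of non-negative Kaluza-Klein terms,
\begin{equation}\label{KK}
F(E)=\sum_nF_n(E),\qquad F_n(E)=\int\!\frac{d^dp}{(2\pi)^d}\,\Big|\int d\tau\,\chi\,e^{-iE\tau}\phi_{n\bp}\Big|^2 .
\end{equation}
The amplitude in (\ref{KK}) is $\int dt\,\langle\psi_{n\bp},J\rangle$ with $J=\gamma^*(\chi a^{-d/2}e^{iE\tau}\dot\tau)$. This source does not depend on $\bp$, because the detector is at rest in our coordinates. With $u=G^{\rm adv}J$ we have the reduction formula
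\begin{equation}\label{red}
\int dt\,\langle\psi_{n\bp},J\rangle=\int dt\,\langle\psi^0_{n\bp},\cP_0u\rangle ,
\end{equation}
since by Green's identity both sides equal the same Wronskian of $\psi^0_{n\bp}$ and $u$ at $t=-\infty$. In class (A) the other boundary terms vanish because $u=O(e^{-\alpha t/2})$, while $\psi_{n\bp}-\psi^0_{n\bp}=O(e^{\alpha t})$ in the past and $\psi_{n\bp}=O(e^{\varepsilon t})$ in the future.

The right side of (\ref{red}) is a Fourier transform of $\cP_0u=J+(\cP_0-\cP)u$ at frequency $\omega_n$, and $\|f_n\|_\cV\le C(1+\omega_n)$. In class (S) the function $\cP_0u$ has compact support. So (\ref{tame}) gives, for any source in a fixed bounded interval and every integer $r$,
\begin{equation}\label{amp}
\Big|\int dt\,\langle\psi_{n\bp},J\rangle\Big|\le C_r\,\omega_n^{-1/2}(1+\omega_n)^{-r}\,\|J\|_{H^{r+4}(\cV^*)} .
\end{equation}
In class (A), equation (\ref{an}) gives $\|\partial_t^r\cP_0u\|_{\cV^*}\le C^{r+1}r!\,e^{-\alpha|t|/2}$. Integrating by parts $r$ times, with $r$ a small multiple of $\omega_n$, shows that the amplitude is exponentially small in $\omega_n$. Integration over $\bp$ now yields our first result.

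\medskip\noindent
\emph{For any $M$, $\zeta$, $c_1$, $c_2$ without tachyons, and at any fixed $E$, the sum (\ref{KK}) converges, and}
\begin{equation}\label{supp}
\begin{aligned}
F_n(E)&\le C_r(1+m_n)^{-r}&&\mbox{\emph{for every $r$, in class} (S)},\\
F_n(E)&\le Ce^{-\ell m_n}&&\mbox{\emph{for some $\ell>0$, in class} (A)}.
\end{aligned}
\end{equation}

Exponential suppression of the kind found in \cite{j07} thus requires neither stationarity nor conformal coupling. The analyticity hypothesis cannot simply be dropped. For static branes and a detector at rest at $a=1$, the term $F_n$ is proportional to $f_n(0)^2\int_{m_n}^\infty d\omega\,(\omega^2-m_n^2)^{d/2-1}|\hat\chi(E+\omega)|^2$. Since $f_n(0)^2\to1/L$, exponential decay in $n$ forces $\chi$ to be analytic.

\subsection{The Wightman function at short times}

From now on the detector is comoving, $\bX=0$, and the history is of class (S). When the detector is switched off rapidly the whole tower contributes, so we need the singularity of $W$ at $\tau_1=\tau_2$.

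We regard $W$ as an integral operator. By (\ref{amp}), used with both signs of $r$, it maps $H^r$ to $H^{r-r_0}$ for a fixed $r_0$. Let $\Pi_+$ be a convolution of small support, independent of $\bp$, whose multiplier tends rapidly to $1$ as $\omega\to\infty$ and to $0$ as $\omega\to-\infty$. Whether it is defined with $t$ or with $\tau$ matters only up to a smooth kernel.

Take $\theta=1$ on $(-\infty,\varepsilon_0/2]$ and $\theta=0$ on $[\varepsilon_0,\infty)$. By (\ref{split}), $\cP\tilde\Pi\psi_{n\bp}=\cR\psi_{n\bp}$, and by (\ref{amp}) this source is $O(\omega_n^{-\infty})$ with all its time derivatives. So is $\tilde\Pi\psi_{n\bp}$ in the static past, since $\omega_n\ge p$. By the energy estimates it remains so at later times. As $(1-\Pi_+)(1-\tilde\Pi)$ is negligible, $(1-\Pi_+)\psi_{n\bp}$ is also $O(\omega_n^{-\infty})$ with all its time derivatives. Thus $W(1-\Pi_+)$ and $W^T\Pi_+$ have smooth kernels, where $W^T$ is the transpose. Up to a smooth kernel, $W$ is therefore the positive frequency part of the commutator,
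\begin{equation}\label{comm}
W\equiv(W-W^T)\Pi_+\equiv-\frac i2\,a^{-d/2}\!\int\!\frac{d^dp}{(2\pi)^d}\big(\cN^{\rm ret}_p-\cN^{\rm adv}_p\big)\Pi_+\,a^{-d/2}.
\end{equation}
Here $\cN=\gamma G\gamma^*$ is the brane-to-brane Green function, and the factor $\frac12$ accounts for the two copies of the bulk.

Near the brane we label a point of the $(t,z)$ plane by the proper times $\tau\mp Y$ at which its two light rays meet the brane. Then $dt^2-dz^2=\Omega^2(d\tau^2-dY^2)$, and the mode equation and boundary condition become
\begin{equation}\label{model}
\cP=\partial_\tau^2-\partial_Y^2+\Omega^2(p^2+U),\qquad \partial_Y\psi=h\psi\ \mbox{ at }Y=0,
\end{equation}
with $h=b_1+dK_s/2$. On the brane
\begin{equation}\label{jets}
\Omega=\frac1a,\quad \Omega^2U=k^2(\nu^2-\tfrac14),\quad \partial_Y\ln\Omega=K_t-K_s\equiv\Delta,\quad \partial_Y^2\ln\Omega=-H',
\end{equation}
where the last relation holds because $\ln\Omega$ solves the wave equation.

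By causality, $\cN^{\rm ret}_p$ and $\cN^{\rm adv}_p$ on a short interval $I$ depend only on the coefficients near $I$. We may therefore pose (\ref{model}) on the half-plane $Y>0$, with $\Omega>0$ and with $\Omega-1$, $U$ and $h$ of compact support. The Green functions are entire in $p$. Equations (\ref{tame}) and (\ref{split}) hold for this problem by the same proofs. They also hold for $|\im p|\le2$, since the extra term is uniformly bounded from $\cV$ to $L^2$.

The high-frequency expansion of $\cN_p$ proceeds in inverse powers of
\[
\mu=(p^2\Omega^2-\omega^2)^{1/2},\qquad\re\mu>0 .
\]
It fails at $\mu=0$, which corresponds to the grazing rays. We avoid this point by rotating the $p$ contour. The retarded function grows exponentially in $|\im p|$, so we first replace it by an $L^2$ inverse, which does not. Such inverses are used on spacetimes without boundary by Dang and Wrochna \cite{dw}. The idea that grazing rays leave a short-time expansion intact goes back to Ivrii's work on the wave trace of a static domain \cite{ivrii}.

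\paragraph{The $L^2$ inverse.} Let $\Sigma$ be the sector $1\le-\im p\le\re p$. For non-real $\lambda$, let $G_0$ be the $L^2$ inverse of $\partial_\tau^2-\partial_Y^2+\lambda$ with Neumann condition. At frequency $\omega$, the operator $G_0\gamma^*$ is multiplication by $e^{-\mu_0Y}/\mu_0$, where $\mu_0^2=\lambda-\omega^2$. Both $|\mu_0|^2$ and $2|\mu_0|\re\mu_0$ are at least $|\im\lambda|$. So $G_0\gamma^*$ and $\gamma G_0$ are bounded between the $L^2$ spaces, and $\|\gamma G_0\gamma^*\|\le|\im\lambda|^{-1/2}$. For large $|\im\lambda|$ of either sign, Krein's formula
\[
G_h=G_0-G_0\gamma^*(1+h\gamma G_0\gamma^*)^{-1}h\gamma G_0
\]
then gives the resolvent of a self-adjoint realisation of $\partial_\tau^2-\partial_Y^2$ with the Robin condition.

For $p\in\Sigma$ the bounded potential $\Omega^2(p^2+U)$ has imaginary part at most $-|p|/C$. Hence $\cP$ has an $L^2$ inverse $G^F$, holomorphic in $p$ and of norm $O(1/|p|)$. With $V=\Omega^2(p^2+U)-\lambda$ we have $G^F=G_h-G_hVG_h+G_hVG^FVG_h$. Therefore $\gamma G^F$ and $\cN^F_p=\gamma G^F\gamma^*$ are holomorphic and polynomially bounded on $\Sigma$. For any $u$ in $H^1$ of the half-plane, and $f$ and $J$ in $L^2$,
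\begin{equation}\label{uniq}
\cP u=\gamma^*f+J\quad\Longrightarrow\quad\gamma u=\cN^F_pf+\gamma G^FJ .
\end{equation}
We write $\simeq$ between two operators if their difference maps $H^{-r}$ to $L^2$ on $I$ with norm $O(|p|^{-r})$ for every $r$.

\paragraph{Comparison with the retarded function.} Let $p\in\Sigma$ with $\im p\ge-2$, and let $u=G^{\rm ret}\gamma^*\Pi_+f$ with $f\in C_0^\infty(I)$. Now take $\theta=0$ on $(-\infty,-\varepsilon_0]$ and $\theta=1$ on $[-\varepsilon_0/2,\infty)$. Then $(1-\Pi)\Pi_+$ is negligible, and by (\ref{tame}) and (\ref{split}) so is the map $f\mapsto(1-\tilde\Pi)u$.

At late times $u$ is a free wave,
\[
u=\int_0^\infty dm\,\cos mY\,\big(u_+e^{-i\omega_m\tau}+u_-e^{i\omega_m\tau}\big),\qquad\omega_m^2=p^2+m^2,
\]
with $\re\omega_m\ge\re p$ and $C^{-1}(1+m)^{-1}\le-\im\omega_m\le2$. The kernel of $\Pi$ has compact support and $\im\omega_m$ is bounded, so $\Pi$ multiplies $e^{i\omega_m\tau}$ by $O(|\omega_m|^{-\infty})$. Since $(1-\Pi)u$ is negligible at late times, the growing part $u_-$ is negligible.

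We switch this part off smoothly during a fixed late interval. This introduces a source $J$ whose $L^2$ norm is $O(|p|^{-r})\|f\|_{H^{-r}}$ for every $r$. The part that remains decays. It lies in $H^1$ of the half-plane, because $m^ju_+\in L^2$ for all $j$. Equation (\ref{uniq}) now gives
\begin{equation}\label{cmp}
\cN^{\rm ret}_p\Pi_+\simeq\cN^F_p\Pi_+,\qquad p\in\Sigma,\quad\im p\ge-2 .
\end{equation}

\paragraph{Expansion on a complex ray.} On the edge $\arg p=-\pi/4$ of $\Sigma$, $p^2$ is imaginary and $|\mu|$ is comparable to $|\omega|+|p|$. As in the elliptic problem \cite{lu}, we can solve
\begin{equation}\label{ric}
\Lambda^2-\partial_Y\Lambda=\partial_\tau^2+\Omega^2(p^2+U)
\end{equation}
order by order, for an operator $\Lambda(Y)$ in $\tau$ with leading symbol $\mu$. Each step only requires division by $2\mu$. The error is negligible and has compact support in $Y$, and $\Lambda=\mu$ exactly for large $Y$. Let $(\Lambda+h)^{-1}$ denote a parametrix at $Y=0$, and solve
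\[
\partial_Yu=-\Lambda u,\qquad u|_{Y=0}=(\Lambda+h)^{-1}f .
\]
The sharp G\aa rding inequality states that a first-order operator whose leading symbol has non-negative real part is bounded below, $\re\langle\Lambda u,u\rangle\ge-C\|u\|^2$. Here $C$ is uniform in $p$. The problem is therefore well posed for bounded $Y$, uniformly in $p$, in each Sobolev space with weight $(|\omega|+|p|)^r$ \cite[\S\S18.6, 23.1]{hormander}. For large $Y$ the solution decays at the rate $\re\mu\ge C^{-1}(1+|\omega|)^{-1}$, so $u\in H^1$ when $f$ is smooth. By (\ref{ric}), $\cP u=\gamma^*f$ up to negligible bulk and boundary sources in $L^2$. Hence
\begin{equation}\label{ray}
\cN^F_p\simeq(\Lambda+h)^{-1},\qquad p\in\Sigma,\quad\arg p=-\pi/4 .
\end{equation}

Let $g\sim\sum_{j\ge0}g_j$ be the symbol of $a^{d/2}(\Lambda+h)^{-1}a^{-d/2}$, and put $q=p\Omega$. The operator $\cP$ has real coefficients apart from $p^2$, which we eliminate using $q^2=\mu^2+\omega^2$. The recursion then shows that $g_j$ is a finite sum of terms
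\begin{equation}\label{form}
(\mbox{real function of }\tau)\times(i\omega)^{l-j-1}\mu^{-l},\qquad l\ge j+1 .
\end{equation}

For bounded $p$, geometrical optics applies directly. A brane source $e^{-i\omega\tau}f(\tau)$ produces the retarded wave $e^{-i\omega(\tau-Y)}\sum_j\omega^{-j}u_j$, with errors controlled by (\ref{tame}). The transport equations make each $u_j$ a polynomial in $p^2$. The coefficients in the expansion of (\ref{form}) as $\omega\to+\infty$ are also polynomials in $p^2$. By (\ref{cmp}) and (\ref{ray}), the resulting expansions of $\cN_p^{\rm ret}$ and $(\Lambda+h)^{-1}$ agree on the segment from $1-i$ to $2-2i$. They therefore agree on the segment from $0$ to $1-i$ as well.

\paragraph{The momentum integral.} The integral in (\ref{comm}) converges after smearing, so we may insert $e^{-\eta p}$ and let $\eta\to0$ at the end. In the retarded term we move the radial contour to the segment from $0$ to $1-i$, followed by the half-line $\im p=-1$. On this half-line we use (\ref{cmp}). We then rotate it through $\Sigma$ onto the ray and use (\ref{ray}). Time reversal and complex conjugation give the same treatment of the advanced term in the upper half-plane.

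If we keep $j_0>d$ terms of $g$, all the errors integrate to operators bounded from $H^{d-j_0}$ to $L^2$, uniformly in $\eta$. The retained terms are the same functions on both contours, and are holomorphic for $\re p>0$ away from the cut $0<q\le|\omega|$. The two contours therefore join into a finite loop from $p=0$ around the cut, and we can set $\eta=0$.

For $\re l<2$ the loop integral of $\mu^{-l}$ collapses onto the discontinuity $2i\sin(\pi l/2)(\omega^2-q^2)^{-l/2}$ and gives a beta function. The loop integral is entire in $l$. Including the factors in (\ref{comm}), and using $a^{-d}d^dp=d^dq$, we obtain for all $l$ the rule
\begin{equation}\label{rule}
\mu^{-l}\ \longmapsto\ \frac{\pi\,(4\pi)^{-d/2}\,\omega^{d-l}}{\Gamma(l/2)\,\Gamma\big(1+(d-l)/2\big)},\qquad\omega>0 .
\end{equation}

Apply this rule to every $g_j$ and sum the results asymptotically. The difference between $W$ and the resulting operator maps $H^{-r}$ to $L^2$ for all $r$. It also maps $H^r$ to $H^{r-r_0}$ for all $r$, so by interpolation it has a smooth kernel. Passing to the midpoint $\bar\tau=(\tau_1+\tau_2)/2$, we have shown that for small $s=\tau_1-\tau_2$
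\begin{equation}\label{sym}
W(\tau_1,\tau_2)=\int_0^\infty\frac{d\omega}{2\pi}\,e^{-i\omega s}\,\Phi(\bar\tau,\omega)+\mbox{smooth},\qquad\Phi\sim\sum_{j\ge0}\Phi_j(\bar\tau)\,\omega^{d-1-j},
\end{equation}
where the $\Phi_j$ are determined locally by (\ref{ric}) and (\ref{rule}).

\paragraph{The coefficients.} Since $W$ is hermitian, the $\Phi_j$ are real. The term $g_0=1/\mu$ gives a constant $\Phi_0$. Passing to the midpoint therefore leaves the next coefficient unchanged, and changes the one after that only by an imaginary multiple of $\Phi_1'$. So $\Phi_1$ and $\Phi_2$ come from the terms of (\ref{form}) that are even in $\omega$.

By (\ref{ric}), the even part of the first correction to $\Lambda$ is $\partial_Y\mu/2\mu=\Delta q^2/2\mu^2$. Thus
\[
g_1^{\rm even}=-\frac{h+\Delta/2}{\mu^2}-\frac{\Delta\,\omega^2}{2\mu^4},
\]
and (\ref{rule}) gives
\begin{equation}\label{Q}
\Phi_1=-\frac{\pi(4\pi)^{-d/2}}{\Gamma(d/2)}\,Q,\qquad Q=h+\frac d4\Delta=b_1+\frac d4(K_t+K_s).
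\end{equation}

We now specialise to a 3-brane, $d=3$. The even terms of $g_2$ have $l=3,5,\dots$, and (\ref{rule}) annihilates all of them except $l=3$. We write that term as $S/\mu^3$. It can be read off at $\omega=0$, that is, by applying $(\Lambda+h)^{-1}$ to $a^{-3/2}$ and expanding at large $p$. On the brane, (\ref{jets}) and (\ref{ric}) give $\Lambda=q+\Delta/2+\Lambda_1+O(p^{-2})$, where
\[
q\Lambda_1+\Lambda_1q=\partial_\tau^2+k^2(\nu^2-\tfrac14)-\tfrac14\Delta^2-\tfrac12H' .
\]
Since $q'=-Hq$, the solution is
\[
\Lambda_1=\frac1{2q}\Big(\partial_\tau^2+H\partial_\tau+k^2(\nu^2-\tfrac14)-\tfrac14\Delta^2\Big).
\]
The term of order $p^{-3}$ in $(\Lambda+h)^{-1}$ is $(h+\Delta/2)^2q^{-3}-q^{-1}\Lambda_1q^{-1}$. Using $(\partial_\tau^2+H\partial_\tau)a^{-1/2}=-\frac14(H^2+2H')a^{-1/2}$, and then (\ref{K}), we find
\begin{align}
S&=(h+\tfrac12\Delta)^2+\tfrac18(\Delta^2+H^2+2H')-\tfrac12k^2(\nu^2-\tfrac14)\nonumber\\
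&=\big(b_1+\tfrac12K_t+K_s\big)^2+\tfrac18K_t^2-\tfrac12\nu^2k^2 .\label{S}
\end{align}
Hence $8\pi\Phi=\omega^2-2Q\omega+2S+O(1/\omega)$. Fourier transformation gives our second result.

\medskip\noindent
\emph{On a comoving worldline in a cosmological 3-brane, for small $s$,}
\begin{equation}\label{W}
W=\frac1{8\pi^2}\left[\frac i{(s-i0)^3}+\frac{Q(\bar\tau)}{(s-i0)^2}-\frac{iS(\bar\tau)}{s-i0}\right]+W_1\ln(s-i0)+W_2,
\end{equation}
\emph{where $W_1$ and $W_2$ are smooth functions of both times, and $Q$ and $S$ are given by (\ref{Q}) and (\ref{S}).}

\medskip
Two stationary cases provide checks. For a single Randall-Sundrum brane with $M=\zeta=c_1=0$, the Green function is a ratio of modified Bessel functions,
\[
\cN=\frac{K_2(\mu/k)}{\mu K_1(\mu/k)}=\frac1\mu+\frac{3k}{2\mu^2}+\frac{3k^2}{8\mu^3}+\cdots .
\]
This agrees with $Q=-3k/2$ and $S=3k^2/8$. For a massless conformal field on a de Sitter brane with $c_1=0$, we obtain $Q=0$ and $S=H^2/8$. This reproduces the polynomial $(\omega^2+H^2/4)/8\pi$ of the five-dimensional Unruh spectrum at temperature $H/2\pi$ \cite{takagi}.

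\subsection{Correction to the transition rate on a 3-brane}

Following \cite{satz,ls,hl}, we define the causal rate by switching the detector off during a short time $\delta$ that ends at $\tau$. We set
\[
\chi(\tau_1)=\chi_0(\tau_1)\,\vartheta\big((\tau-\tau_1)/\delta\big).
\]
The fixed smooth function $\chi_0$ describes the switching on, and the smooth function $\vartheta(x)$ equals $0$ for $x\le0$ and $1$ for $x\ge1$. Choose $s_0>0$ so small that (\ref{W}) holds for $|s|\le2s_0$ and $\chi_0=1$ after $\tau-2s_0$, and let $\delta<s_0$. With $\tau_x=\tau-\delta x$,
\begin{equation}\label{dF}
\frac{dF}{d\tau}=2\int_0^1\!dx\,\vartheta'(x)\!\int\!ds\,\chi_0(\tau_x-s)\,\vartheta\Big(x+\frac s\delta\Big)\re\big[e^{-iEs}W(\tau_x,\tau_x-s)\big].
\end{equation}

For $s>s_0$ the Wightman function can be singular because of echoes from the second brane. This causes no difficulty. It is smooth near $s=s_0$, and by (\ref{amp}) its integral against a smooth function of $s$ is an absolutely convergent mode sum, smooth in $\tau_x$. This part of (\ref{dF}) therefore differs from its value at $\delta=0$ by $O(\delta)$.

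For $s<s_0$, equation (\ref{W}) gives
\begin{align*}
8\pi^2\re\big[e^{-iEs}W(\tau,\tau-s)\big]={}&-\frac\pi2\,\delta_{\rm D}''(s)+\frac\pi2(E^2+2EQ+2S)\,\delta_{\rm D}(s)\\
&+\frac{E+Q}{s^2}-\frac{Q'}{2s}+W_3(\tau,s).
\end{align*}
Here $\delta_{\rm D}$ is the Dirac function, $Q$ and $S$ are evaluated at $\tau$, and the inverse powers are taken as finite parts. Both $W_3$ and $\partial_\tau W_3$ are at most logarithmically singular. The $\delta_{\rm D}''$ term contributes a multiple of $\int\vartheta'\vartheta''=0$, and the $\delta_{\rm D}$ term is evaluated with $\int\vartheta\vartheta'=\frac12$. The contribution of $W_3$ converges with error $O(\delta\ln\delta)$. For the other two terms we integrate by parts:
\begin{align*}
\int_{-\infty}^{s_0}\frac{ds}{s^2}\,\vartheta\Big(x+\frac s\delta\Big)&=-\frac1{s_0}+\frac1\delta\,{\rm PV}\!\int dx_1\,\frac{\vartheta'(x_1)}{x_1-x},\\
\int_{-\infty}^{s_0}\frac{ds}{s}\,\vartheta\Big(x+\frac s\delta\Big)&=\ln\frac{s_0}\delta-\int dx_1\,\vartheta'(x_1)\ln|x_1-x| .
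\end{align*}
The $1/\delta$ term is to be integrated against $\vartheta'(x)\,(E+Q(\tau_x))$. Antisymmetrising in $x$ and $x_1$ reduces it to $Q'/2+O(\delta)$. Collecting the terms gives our third result.

\medskip\noindent
\emph{The causal transition rate of a comoving detector on a cosmological 3-brane is}
\begin{align}
\frac{dF}{d\tau}={}&\frac{Q'}{8\pi^2}\Big(\ln\frac\delta{s_0}+C_\vartheta\Big)+\frac{E^2+2EQ+2S}{16\pi}-\frac{E+Q}{4\pi^2s_0}\nonumber\\
&+\int_0^{s_0}ds\left\{2\re\big[e^{-iEs}W(\tau,\tau-s)\big]-\frac{E+Q}{4\pi^2s^2}+\frac{Q'}{8\pi^2s}\right\}\nonumber\\
&+2\re\int_{s_0}^\infty ds\,\chi_0(\tau-s)\,e^{-iEs}W(\tau,\tau-s)+O(\delta\ln\delta),\label{rate}
\end{align}
\emph{where $C_\vartheta=1+\int dx\,dx_1\,\vartheta'(x)\vartheta'(x_1)\ln|x-x_1|$. It has a finite limit as $\delta\to0$ if and only if $Q'(\tau)=0$.}

\medskip
The first integral converges absolutely and needs no $i\epsilon$, and the dependence on $s_0$ cancels. Only the past of the detector enters. The switching-off profile survives only in the constant $C_\vartheta$.

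To express the criterion in terms of the matter on the brane we use the junction conditions \cite{kraus,j05},
\[
K_s=-\frac{\kappa^2}6(\sigma+\rho),\qquad K_t=-\frac{\kappa^2}6(\sigma-2\rho-3P),
\]
where $\sigma$ is the tension and $\kappa^2$ is the five-dimensional gravitational coupling. Equations (\ref{bc}) and (\ref{Q}) then give
\begin{equation}\label{Qm}
Q=\frac{c_1}2+\frac{4\kappa^2\sigma}3\Big(\zeta-\frac3{16}\Big)+\frac{\kappa^2}{24}\big[3(\rho+3P)+8\zeta(\rho-3P)\big].
\end{equation}
The instantaneous rate therefore exists exactly when the square bracket has zero derivative. This is so on the pure tension branes considered in \cite{j07}. For a fluid with $P=w\rho$ and constant $w$, energy conservation gives
\begin{equation}
Q'=-\frac{\kappa^2}8\,H\rho\,(1+w)\big[3(1+3w)+8\zeta(1-3w)\big].
\end{equation}
When $H\rho\ne0$, conformal coupling gives a finite rate only for $w=-1$, and minimal coupling only for $w=-1$ or $w=-\frac13$. For radiation $\zeta$ drops out, and
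\begin{equation}
\frac{dF}{d\tau}=\frac{\kappa^2H\rho}{8\pi^2}\,\ln\frac{s_0}\delta+O(1),
\end{equation}
whatever the values of $M$, $\zeta$, $c_1$, $c_2$ and $E$.

The quantity $Q$ can also be measured without sharp switching. For fixed smooth $\chi$, equation (\ref{sym}) shows that the response to de-excitation across a large gap is
\begin{equation}
F(E)=\frac1{8\pi}\int d\tau\,\big[\chi^2(E^2+2EQ+2S)+\chi'^2\big]+O(|E|^{-1}),\qquad E\to-\infty .
\end{equation}
The first correction to the five-dimensional $E^2$ law thus depends linearly on the density and pressure of the brane, through (\ref{Qm}).

\section{Conclusion}

We have carried out the Kaluza-Klein reduction of the Unruh response for branes with variable matter density, the case left open in \cite{j07}. The response is a convergent sum over the modes of the initial configuration. Its heavy terms decay faster than any power for smooth histories, and exponentially for analytic ones.

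For a comoving detector the tower has a complete local expansion at short times, in spite of the grazing rays. On a 3-brane this leads to the causal rate (\ref{rate}). The extrinsic curvature produces a $1/s^2$ term with a time-dependent coefficient. As a result, a logarithmic divergence like the one found in six-dimensional flat spacetime \cite{hl} appears already in five dimensions. The coefficients $Q$ and $S$ come from the commutator. They are therefore the same in every state with the positive frequency property (\ref{comm}), and do not depend on the second brane or on the static past.

We have worked to lowest order in the detector coupling and with prescribed, spatially flat branes. The non-local part of (\ref{rate}) requires the modes (\ref{modes}), which are not in general elementary. We have not found the best exponent $\ell$ in (\ref{supp}), and the short-time analysis covers only comoving detectors. The part of $Q$ proportional to $K_t-K_s$ singles out the rest frame of the cosmic fluid, so it would be interesting to know how the criterion for a finite rate changes when the detector moves through the fluid.

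\end{document}
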